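\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{claim}{Claim}

\newcommand{\mb}{\mathbf}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Var}{\mathit{Var}}

\title{Dependence in powers of three:\\
a short completeness proof for continuous and uniform dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baltag and van Benthem's completeness and decidability theorems for the logics of continuous and uniformly continuous dependence. Every consistent formula is satisfied in a sequence of points with rational coordinates, where the $n$-th point arises from an earlier one by adding $0$, $3^{-n}$ or $3^n$ to each coordinate. This also yields completeness for Euclidean models. One clause of the original theorems, on pseudo-locally Lipschitz models, is false as stated because of constant variables. We prove it with constants exempted, and we also axiomatize the unamended class.
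\end{abstract}

\section{Introduction and preview}

\paragraph{Dependence under measurement}
One quantity may determine another in three increasingly useful senses. Its exact value may fix the other's value. Good estimates of it may give good estimates of the other. Finally, the precision needed for this may be specifiable in advance. These are functional, continuous and uniformly continuous dependence. Baltag and van Benthem \cite{BB24} introduced a modal logic $\mathsf{LCD}$ for the first two notions and an extension $\mathsf{LUD}$ for all three. Their main results are that both logics are decidable and completely axiomatizable.

\paragraph{The existing proof}
The argument in \cite{BB24} passes through abstract topo-models, preorder models, pseudo-metric models, and a standard version of each. A finite preorder model is unravelled into a tree. The topology of the tree is then refined, using roots, densities and a closeness relation for each set of variables, and truth is transferred back along morphisms. We know of no other proof.\footnote{Our references are to the arXiv text. We have not compared it with the journal version \cite{BB25}.}

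\paragraph{Three sizes of step}
We go directly from finitely many sets of formulas to numerical values. States are created one at a time, and state $n$ differs from an earlier state by $0$, $3^{-n}$ or $3^n$ in each variable. Steps that vanish on $X$ refute assertions of exact dependence on $X$. Steps that are short on $X$ refute assertions of continuous or uniform dependence. Since a power of three outweighs all smaller ones together, distances can be read off from single steps. Since only finitely many states precede a given one, the neighborhood that verifies its true assertions can be written down at once. No intermediate semantics, morphism or refinement is needed.

\paragraph{An extension and a correction}
The resulting model is Euclidean in the sense of \cite{BB24}, so it answers, for that class, the question about the Euclidean metric raised in the conclusion of that paper. We prove every assertion of the two original theorems except completeness for pseudo-locally Lipschitz models, which fails as stated (Example~\ref{counter}). For that assertion we prove two repairs, one changing the class and one changing the axioms.

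\paragraph{Sources of the ideas}
Our finite type models adapt those for functional dependence in \cite{BB21}, which go back to the quasi-models of \cite{ANB98}. From \cite{BB24} we keep the idea of a tree in which witnesses recur at shrinking distances and the longest edge of a path governs its length. That paper also refutes uniformity by a jump followed by a small step. Building a model step by step is a standard method \cite{BRV01}, and powers of three are used in \cite{BBCS06} to prove $\mathsf{S4}$ complete for the rationals. Our contribution is to tie the size of a step to its time of creation, to give failures of uniformity their own steps, and to treat constants separately.

\paragraph{Plan of this paper}
Section~2 presents the logics and the main theorem. Section~3 discusses constant variables, and Section~4 concludes. The proofs of both theorems are in the Appendix. They use only elementary facts about maximal consistent sets.

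\section{The logics of continuous and uniform dependence}

\subsection{Syntax and semantics}

Fix a non-empty set $\Var$ of variables and a set of predicate symbols. The letters $X,Y,Z$ denote finite sets of variables, and we omit the braces around singletons.

\begin{defi}[\textbf{Syntax}]
The formulas of $\mathsf{LUD}$ are given by
$$\varphi ::= Px_1\ldots x_r \mid \neg\varphi \mid \varphi\wedge\varphi \mid D_X\varphi \mid K_X\varphi \mid D_XY \mid K_XY \mid U(X;Y).$$
Those without $U$ form $\mathsf{LCD}$. For $R=D,K,U$ we write $X\rhd_R Y$ for $D_XY$, $K_XY$, $U(X;Y)$ respectively.
\end{defi}

\begin{defi}[\textbf{Models}]
A \emph{topo-dependence model} has a set $S$ of states, a surjection $\mb{x}:S\to\mathbb{D}_x$ onto a $T_0$ space for each variable $x$, and a relation $I(P)$ of the appropriate arity on $\bigcup_x\mathbb{D}_x$ for each predicate $P$. Put $\mb{X}(w)=(\mb{x}(w))_{x\in X}$, and give the range $\mathbb{D}_X$ of this map the topology inherited from the product. The \emph{$X$-open} sets are the $\mb{X}$-preimages of open sets, and $w=_Xv$ means $\mb{X}(w)=\mb{X}(v)$.

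The model is \emph{metric} if each $\mathbb{D}_x$ is a metric space. Then $d_X(w,v)$ is the maximum over $x\in X$ of the distance between $\mb{x}(w)$ and $\mb{x}(v)$, with $\max\emptyset=0$. The model is \emph{concrete} if its states are assignments and $\mb{x}(w)=w(x)$. It is \emph{Euclidean} if it is concrete and each $\mathbb{D}_x$ is a subset of $\mathbb{R}$ with the usual distance.
\end{defi}

\begin{defi}[\textbf{Semantics}]
The Boolean clauses are classical. The others, of which the last requires a metric model, are:
\begin{center}
\begin{tabular}{lcp{10.3cm}}
$w\models Px_1\ldots x_r$ & iff & $(\mb{x}_1(w),\ldots,\mb{x}_r(w))\in I(P)$;\\
$w\models D_X\varphi$ & iff & $v\models\varphi$ whenever $w=_Xv$;\\
$w\models K_X\varphi$ & iff & $\varphi$ holds throughout some $X$-open set containing $w$;\\
$w\models D_XY$ & iff & $w=_Yv$ whenever $w=_Xv$;\\
$w\models K_XY$ & iff & there are an $X$-open $O\ni w$ and a continuous $F:\mb{X}(O)\to\mathbb{D}_Y$ with $F\circ\mb{X}=\mb{Y}$ on $O$;\\
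$w\models U(X;Y)$ & iff & $\forall\varepsilon>0\ \exists\delta>0\ \forall u,v\ (d_X(u,v)<\delta\Rightarrow d_Y(u,v)<\varepsilon)$.
\end{tabular}
\end{center}
\end{defi}

\noindent\textbf{Special case: pseudo-locally Lipschitz models}
In a metric model, $y$ is \emph{pseudo-locally Lipschitz in $x$} if each state has an $\{x,y\}$-open neighborhood on which $d_y\le L\,d_x$ for some number $L$. The model is \emph{pseudo-locally Lipschitz} if this holds for all $x,y$.\footnote{This is the definition of \cite{BB24}. The Lipschitz inequality is printed there in the reverse direction. As the condition covers all pairs $x,y$, the class of models is the same on either reading.} We call it pseudo-locally Lipschitz \emph{up to constants} if this holds whenever $\mb{x}$ is not a constant map.

\subsection{The proof systems $\mathbf{LCD}$ and $\mathbf{LUD}$}

Table~\ref{axioms} regroups the system $\mathbf{LUD}$ of \cite{BB24}. Deleting everything that mentions $U$ gives $\mathbf{LCD}$.

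\begin{table}[h!]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{(I)} & \multicolumn{2}{l}{Propositional logic, and the axioms and rules of $\mathsf{S5}$ for $D_X$ and of $\mathsf{S4}$ for $K_X$}\\[1mm]
\textbf{(II)} & Inclusion & $X\rhd_R Y$, if $Y\subseteq X$ \qquad (in this group, $R=D,K,U$)\\
 & Additivity & $(X\rhd_R Y)\wedge(X\rhd_R Z)\to(X\rhd_R Y\cup Z)$\\
 & Transitivity & $(X\rhd_R Y)\wedge(Y\rhd_R Z)\to(X\rhd_R Z)$\\[1mm]
\textbf{(III)} & Stability & $R_XY\to R_XR_XY$ \qquad (in this group, $R=D,K$)\\
 & Transfer & $R_XY\to(R_Y\varphi\to R_X\varphi)$\\
 & Determined Atoms & $Px_1\ldots x_r\to D_{\{x_1,\ldots,x_r\}}Px_1\ldots x_r$\\[1mm]
\textbf{(IV)} & \multicolumn{2}{l}{$K_X\varphi\to D_X\varphi$, \quad $K_XY\to D_XY$, \quad $D_\emptyset\varphi\to K_\emptyset\varphi$, \quad $D_\emptyset Y\to K_\emptyset Y$}\\[1mm]
\textbf{(V)} & \multicolumn{2}{l}{$U(X;Y)\to K_\emptyset U(X;Y)$, \quad $U(X;Y)\to K_\emptyset K_XY$, \quad $K_\emptyset Y\to U(X;Y)$}\\
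\bottomrule
\end{tabular}
\caption{The proof system $\mathbf{LUD}$.}\label{axioms}
\end{table}

\begin{thm}\label{main}
The system $\mathbf{LCD}$ is sound and complete for each of the following classes:
(a) all topo-dependence models;
(b) metric models;
(c) concrete models;
(d) metric models that are pseudo-locally Lipschitz up to constants;
(e) Euclidean models.
The system $\mathbf{LUD}$ is sound and complete for (b), (d), (e) and for concrete metric models. Both logics are decidable.
\end{thm}

\begin{proof}
See Appendices \ref{sound}--\ref{euclid}, where each consistent formula is satisfied in a single countable model belonging to all these classes.
\end{proof}

\section{A side issue: constant variables}

Clause (d) appears in \cite{BB24} without the words ``up to constants''. Some qualification is unavoidable.

\begin{exam}[Constants force discreteness]\label{counter}
Suppose $\mb{x}$ is constant in a pseudo-locally Lipschitz model. Then $d_x=0$, so for every $y$, each state has a $y$-open neighborhood on which $d_y=0$. Thus every $=_Y$-class is $Y$-open. It follows that all pseudo-locally Lipschitz models validate
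\begin{equation}\tag{Disc}
D_\emptyset x\to(D_Y\varphi\to K_Y\varphi),\qquad\qquad
D_\emptyset x\to(D_YZ\to K_YZ).
\end{equation}
Now take $S=\mathbb{R}$, with $\mb{x}$ constant, $\mb{y}$ the identity and $I(P)=\{0\}$. The state $0$ satisfies $D_\emptyset x\wedge D_yPy\wedge\neg K_yPy$. By soundness, neither $\mathbf{LCD}$ nor $\mathbf{LUD}$ proves the first schema. So neither is complete for pseudo-locally Lipschitz models.
\end{exam}

The construction in \cite{BB24} gives every variable a positive length along some edge, and so does not cover constants. The two schemas are exactly what is missing.

\begin{thm}\label{literal}
The extensions of $\mathbf{LCD}$ and $\mathbf{LUD}$ by \textup{(Disc)} are sound and complete for pseudo-locally Lipschitz models, and they are decidable.
\end{thm}

\begin{proof} See Appendix~\ref{discrete}. \end{proof}

\begin{rem}
The inexpressibility results of \cite{BB24} use this class for one property: if $\mb{Y}$ is continuous at $w$ in the $X$-topology, then it is uniformly continuous on an $X$-neighborhood of $w$. Our class (d) retains this property, so those results stand. Indeed, if all variables in $X$ are constant, continuity at $w$ makes $\mb{Y}$ constant. Otherwise, using a non-constant $x\in X$, we have $d_Y\le L\,d_x\le L\,d_X$ on an $(X\cup Y)$-neighborhood of $w$. By continuity at $w$, this contains an $X$-neighborhood of $w$.
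\end{rem}

\section{Conclusion}

Rational values and three sizes of step suffice to realize every consistent pattern of exact, continuous and uniform dependence. The ranges of the variables must be allowed to be proper subsets of the line, however. If $\mathbb{D}_x=\mathbb{R}$, then the connectedness principle
$$D_\emptyset(K_x\varphi\vee K_x\neg\varphi)\to D_\emptyset\varphi\vee D_\emptyset\neg\varphi$$
(cf.\ \cite{Sh99}) is valid, whereas it can fail for a two-valued $x$.

\medskip\noindent\textbf{Open problem}\ \emph{What is the logic of the Euclidean models in which every variable ranges over an interval?}

\begin{thebibliography}{9}
\bibitem{ANB98} H.~Andr\'eka, I.~N\'emeti and J.~van Benthem. Modal languages and bounded fragments of predicate logic. \emph{Journal of Philosophical Logic} 27:217--274, 1998.
\bibitem{BB21} A.~Baltag and J.~van Benthem. A simple logic of functional dependence. \emph{Journal of Philosophical Logic} 50:939--1005, 2021.
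\bibitem{BB24} A.~Baltag and J.~van Benthem. Knowability as continuity: a topological account of informational dependence. arXiv:2401.06962, 2024.
\bibitem{BB25} A.~Baltag and J.~van Benthem. Knowability as continuity: a topological account of informational dependence. \emph{Logics} 3(3), article 6, 2025.
\bibitem{BBCS06} J.~van Benthem, G.~Bezhanishvili, B.~ten Cate and D.~Sarenac. Multimodal logics of products of topologies. \emph{Studia Logica} 84:369--392, 2006.
\bibitem{BRV01} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.
\bibitem{Sh99} V.~Shehtman. ``Everywhere'' and ``here''. \emph{Journal of Applied Non-Classical Logics} 9:369--379, 1999.
\end{thebibliography}

\appendix

\section{Appendix: Proofs of completeness and decidability}

We treat $\mathsf{LUD}$. For $\mathsf{LCD}$, delete every mention of $U$.

\subsection{Soundness}\label{sound}

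Group (I) holds because $=_X$ is an equivalence relation and $K_X$ is an interior operator. The axioms for $D$ in (II) and (III) are immediate from $=_X$ being the intersection of the $=_x$ for $x\in X$. Inclusion and Additivity for $K$ and $U$, and Transitivity for $U$, hold because projections, pairings and compositions behave well for (uniform) continuity.

Suppose $O$ witnesses $K_XY$ at a state. Then it does so at all its points, which gives Stability. Also, $O\cap O'$ is $X$-open for every $Y$-open $O'$. This gives Transfer and, by composing the witnessing functions on $O\cap O'$, Transitivity.

Group (IV) holds because $X$-open sets are unions of $=_X$-classes, and the only $\emptyset$-open sets are $\emptyset$ and $S$. For (V), the truth of $U(X;Y)$ does not depend on the state, uniform continuity implies continuity, and constant maps are uniformly continuous.

\subsection{Completeness wrt finite type models}

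Fix a formula $\varphi_0$ and a finite non-empty set $V$ containing its variables. From now on $X,Y,Z\subseteq V$. Let $\Phi$ be the finite set consisting of the subformulas of $\varphi_0$ and all atoms $X\rhd_RY$.

\begin{defi}[\textbf{Types}]
A \emph{type} is a set $s\subseteq\Phi$ satisfying the following, for formulas in $\Phi$:
\begin{description}
\item[(T1)] $\neg\psi\in s$ iff $\psi\notin s$; \ $\psi\wedge\chi\in s$ iff $\psi,\chi\in s$; \ if $D_X\psi\in s$ or $K_X\psi\in s$, then $\psi\in s$;
\item[(T2)] for each $R$, the atoms $X\rhd_RY$ in $s$ obey Inclusion, Additivity and Transitivity;
\item[(T3)] $U(X;Y)\in s$ implies $K_XY\in s$, which implies $D_XY\in s$; \ and $D_\emptyset Y\in s$ implies $X\rhd_RY\in s$ for all $R$ and $X$.
\end{description}
\end{defi}

Put $\cl^R_s(X)=\{y\in V: X\rhd_Ry\in s\}$. By (T2), this set includes $X$, and $X\rhd_RY\in s$ iff $Y\subseteq\cl^R_s(X)$. So Transitivity gives:
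\begin{equation}\tag{$*$}
\text{if } X\subseteq\cl^R_s(X') \text{ and } X\rhd_RY\in s, \text{ then } Y\subseteq\cl^R_s(X').
\end{equation}

\noindent\textbf{Moves between types}
The \emph{support} of $Px_1\ldots x_r$ is $\{x_1,\ldots,x_r\}$, that of $D_X\psi$, $D_XY$, $K_X\psi$ and $K_XY$ is $X$, and that of $U(X;Y)$ is $\emptyset$. Boolean compounds are not assigned a support. Write
\begin{itemize}
\item $s\sim_Zt$ if $s$ and $t$ contain the same formulas with support included in $Z$;
\item $s\le_Zt$ if every formula $K_X\psi$ or $K_XY$ in $s$ with $X\subseteq Z$ is also in $t$.
\end{itemize}
The first relation is an equivalence, the second is a preorder containing it, and both persist when $Z$ shrinks. A \emph{move from $s$} is a triple $(R,X,t)$, with $t$ a type, such that for $Z=\cl^R_s(X)$:
$$s\sim_Zt \ \text{ if } R=D,\qquad s\le_Zt \ \text{ if } R=K,\qquad s=t \ \text{ if } R=U.$$
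In particular, $(R,X,s)$ is always a move from $s$.

\begin{defi}[\textbf{Type models}]
A \emph{type model} is a non-empty set $Q$ of types such that, for all $s\in Q$:
\begin{description}
\item[(Q1)] $(D,\emptyset,t)$ is a move from $s$ for every $t\in Q$;
\item[(Q2)] if $R\in\{D,K\}$ and $R_X\psi\in\Phi\setminus s$, there is a move $(R,X,t)$ from $s$ with $t\in Q$ and $\psi\notin t$.
\end{description}
\end{defi}

By (Q1), the types in $Q$ agree on formulas with empty support. So the set $C=\cl^D_s(\emptyset)$ of \emph{constants} does not depend on $s\in Q$. By (T3), every $\cl^R_s(X)$ includes $C$.

\begin{lem}\label{types}
If $\varphi_0$ is consistent, then it belongs to a type in some type model.
\end{lem}

\begin{proof}
For maximal consistent sets $\Gamma,\Delta$ and $R\in\{D,K\}$, write $\Gamma\to^R_X\Delta$ if $R_X\psi\in\Gamma$ always implies $\psi\in\Delta$. We use two standard facts \cite[Chapter~4]{BRV01}. If $R_X\psi\notin\Gamma$, then $\Gamma\to^R_X\Delta$ for some $\Delta$ with $\psi\notin\Delta$. And $\to^D_\emptyset$ is an equivalence relation, by $\mathsf{S5}$.

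Let $W$ be the $\to^D_\emptyset$-class of a maximal consistent set containing $\varphi_0$. By (IV), Inclusion and Transfer, each of $D_\emptyset\psi$, $K_\emptyset\psi$, $K_X\psi$, $D_X\psi$ provably implies the next. Hence $W$ is closed under every $\to^R_X$. Put $Q=\{\Gamma\cap\Phi:\Gamma\in W\}$. Its members are types: (T1) follows from (I), (T2) from (II), and (T3) from (I), (II), (IV) and (V).

For (Q1) and (Q2), it now suffices to show that if $\Gamma\to^R_X\Delta$, then $(R,X,\Delta\cap\Phi)$ is a move from $s=\Gamma\cap\Phi$. Let $\alpha\in\Phi$ have support $Y\subseteq\cl^R_s(X)$, so that $R_XY\in\Gamma$. By Transfer,
\begin{equation}\tag{$\dagger$}
\text{if } \beta\in\Gamma \text{ and } \vdash\beta\to R_Y\beta, \text{ then } \beta\in\Delta.
\end{equation}
If $\alpha$ is $K_Y\psi$, $K_YZ$ or a $U$-atom, then $\vdash\alpha\to K_Y\alpha$, by $\mathsf{S4}$, Stability or (V). With ($\dagger$), this settles the case $R=K$. For these $\alpha$, (IV) also gives $\vdash\alpha\to D_Y\alpha$. For the remaining $\alpha$, that implication is an axiom. It yields $\vdash\neg\alpha\to D_Y\neg\alpha$, through the $\mathsf{S5}$ steps $\neg\alpha$, $\neg D_Y\alpha$, $D_Y\neg D_Y\alpha$, $D_Y\neg\alpha$. Applying ($\dagger$) to $\alpha$ and to $\neg\alpha$ settles the case $R=D$.
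\end{proof}

\subsection{Completeness wrt Euclidean models: three sizes of step}\label{euclid}

\begin{lem}[Representation]\label{rep}
Let $Q$ be a type model and $s_0\in Q$. Then all formulas of $s_0$ hold at some state of a countable Euclidean model with rational values that is pseudo-locally Lipschitz up to constants.
\end{lem}

\noindent\textbf{The idea of the proof}
We perform every move infinitely often, with ever smaller errors on the variables it should preserve and ever larger changes on the rest. Each $U$-move is preceded by a jump in all non-constant variables. These moves can then spoil uniformity without accumulating at any state, so they do not spoil continuity.

\medskip\noindent\textbf{The tree}
We create states $0,1,2,\ldots$ in this order, each with a type $s_n\in Q$, starting from the given $s_0$. To \emph{apply} at a state $p$ a move $(R,X,t)$ from $s_p$ is to make the next unused number $n$ a child of $p$, with $s_n=t$. We also use $n$ as the name of the edge from $p$ to $n$. This edge has \emph{kind} $R$, and we put $Z_n=\cl^R_{s_p}(X)$.

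Run through a list in which every quadruple $(m,R,X,t)$ with $m\in\mathbb{N}$ and $t\in Q$ occurs infinitely often. Skip an entry unless $m$ has been created and $(R,X,t)$ is a move from $s_m$. Otherwise:
\begin{itemize}
\item if $R\ne U$, apply the move at $m$;
\item if $R=U$, first apply $(D,\emptyset,s_m)$ at $m$, and then apply the move at the state just created.
\end{itemize}
The result is a tree on $\mathbb{N}$ in which parents are smaller than their children. If edge $n$ has kind $U$, then the parent of $n$ is $n-1$, and $Z_{n-1}=C$.

\medskip\noindent\textbf{The values}
For $n\ge1$ and $x\in V$, put
$$e_n(x)=\begin{cases}
3^{n} & \text{if } x\notin Z_n,\\
0 & \text{if } x\in Z_n, \text{ and either $n$ has kind $D$ or } x\in C,\\
3^{-n} & \text{otherwise,}
\end{cases}$$
and let $e_n(X)=\max_{x\in X}e_n(x)$. Choose the initial values $\mb{x}(0)$, for $x\in V$, to be distinct members of $\{\frac12,\frac14,\frac18,\ldots\}$. If $p$ is the parent of $n$, put
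$$\mb{x}(n)=\mb{x}(p)+e_n(x).$$
Thus $d_X(p,n)=e_n(X)$, and the variables in $C$ are constant. Different variables in $V$ have disjoint ranges, since the differences of initial values have even reduced denominators and the increments have odd ones. Interpret each variable outside $V$ as a copy of some variable in $V$, and put
$$I(P)=\{(\mb{x}_1(n),\ldots,\mb{x}_r(n)) : n\in\mathbb{N},\ Px_1\ldots x_r\in s_n\}.$$
With the usual distance on values, this is a metric model. Let $[m,k]$ be the set of edges on the path from $m$ to $k$, and let $\rho_X(m,k)=\max\{e_n(X):n\in[m,k]\}$.

\begin{claim}\label{c1}
$\frac12\rho_X\le d_X\le\frac32\rho_X$. In particular, if $e_n(Y)\le e_n(X)$ for all $n\in[m,k]$, then $d_Y(m,k)\le3\,d_X(m,k)$.
\end{claim}

\begin{proof}
The difference $\mb{x}(k)-\mb{x}(m)$ is a signed sum of the $e_n(x)$ for $n\in[m,k]$. The non-zero terms are distinct powers of three, so the largest exceeds twice the sum of the others. Now take the maximum over $x\in X$.
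\end{proof}

\begin{claim}\label{c2}
Let $p$ be the parent of $n$, and let $R$ be the kind of $n$.
\begin{enumerate}
\item If $e_n(X)=0$, then $s_p\sim_Xs_n$, and $D_XY\in s_p$ implies $e_n(Y)=0$.
\item If $e_n(X)=3^{-n}$, then $R\ne D$, and $X\rhd_RY\in s_p$ implies $e_n(Y)\le e_n(X)$. If moreover $R=K$, then $s_p\le_Xs_n$.
\end{enumerate}
\end{claim}

\begin{proof}
For 1, the set $N=\{x:e_n(x)=0\}$ is $Z_n$ if $R=D$, and is $C$ otherwise. In either case it has the form $\cl^D_{s_p}(X')$, and $s_p\sim_Ns_n$ holds by the definition of a move or by (Q1). Since $X\subseteq N$, both assertions follow, the second by ($*$).

For 2, the definition of $e_n$ gives $R\ne D$ and $X\subseteq Z_n$. If $X\rhd_RY\in s_p$, then $Y\subseteq Z_n$ by ($*$). If $R=K$, then $s_p\le_{Z_n}s_n$ by the definition of a move.
\end{proof}

Let $B_X(m)$ be the $X$-open ball $\{k: d_X(m,k)<\frac12\,3^{-m-1}\}$.

\begin{claim}\label{c3}
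Let $j$ be any state on the path from $m$ to $k$.
\begin{enumerate}
\item If $d_X(m,k)=0$, then $e_n(X)=0$ for all $n\in[m,k]$, and $s_m\sim_Xs_j$.
\item If $k\in B_X(m)$, then every $n\in[m,k]$ either has $e_n(X)=0$, or has kind $K$ and $e_n(X)=3^{-n}$. Moreover, $s_m\le_Xs_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Part 1 follows from Claims \ref{c1} and \ref{c2}.1.

For 2, Claim~\ref{c1} gives $\rho_X(m,k)<3^{-m-1}$. So if $n\in[m,k]$ has $e_n(X)\ne0$, then $e_n(X)=3^{-n}$, $n>m+1$ and $X\not\subseteq C$. The path first climbs from $m$ to an ancestor (possibly $m$ itself), using only edges $\le m$, and then descends. Hence $n$ is traversed from parent to child.

Suppose $n$ had kind $U$. Its parent $n-1$ exceeds $m$, so it is not the top of the path, and therefore $n-1\in[m,k]$. But $X\not\subseteq C=Z_{n-1}$ gives $e_{n-1}(X)=3^{n-1}$, contradicting the bound on $\rho_X$. So $n$ has kind $K$. By Claim~\ref{c2}, the type of each state on the path is then $\le_X$-related to the type of the next.
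\end{proof}

\begin{claim}[Truth]\label{c4}
For all $\varphi\in\Phi$ and all states $m$: \ $m\models\varphi$ iff $\varphi\in s_m$.
\end{claim}

\begin{proof}
We use induction on $\varphi$. The Boolean cases are given by (T1).

\smallskip\emph{Predicate atoms.} If $P\vec x\in s_m$, then $m\models P\vec x$ by the definition of $I$. Conversely, let $m\models P\vec x$. As the ranges are disjoint, there is a $k$ with $P\vec x\in s_k$ and $d_X(m,k)=0$, where $X$ is the support of $P\vec x$. Claim~\ref{c3}.1 gives $P\vec x\in s_m$.

\smallskip\emph{Modal formulas $R_X\psi$.} Let $R_X\psi\in s_m$. By Claim~\ref{c3} and (T1), $\psi\in s_k$ for all $k=_Xm$ if $R=D$, and for all $k\in B_X(m)$ if $R=K$. So $m\models R_X\psi$.

Let $R_X\psi\notin s_m$. The move supplied by (Q2) creates infinitely many children $n$ of $m$ with $\psi\notin s_n$. They have $d_X(m,n)=0$ if $R=D$, and $d_X(m,n)\le3^{-n}$ if $R=K$. So $m\not\models R_X\psi$.

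\smallskip\emph{Dependence atoms not in $s_m$.} If $X\rhd_RY\notin s_m$, then $Y\not\subseteq\cl^R_{s_m}(X)$. So the entries $(m,R,X,s_m)$ create infinitely many states $n$ whose parents $p$ satisfy
$$d_X(p,n)\le3^{-n}\qquad\text{and}\qquad d_Y(p,n)=3^n.$$
For $R=U$, this refutes the atom. For $R=K$, we have $p=m$, so continuity fails at $m$. For $R=D$, we have $p=m$ and $d_X(m,n)=0$, which again refutes the atom.

\smallskip\emph{Dependence atoms in $s_m$.} Let $D_XY\in s_m$ and $d_X(m,k)=0$. By Claim~\ref{c3}.1, every type along the path contains $D_XY$. By Claim~\ref{c2}.1, $e_n(Y)=0$ for all $n\in[m,k]$, so $d_Y(m,k)=0$.

Let $K_XY\in s_m$ and $k\in B_X(m)$. By Claim~\ref{c3}.2, every type along the path contains $K_XY$, and hence $D_XY$. Claims \ref{c3}.2 and \ref{c2} then give $e_n(Y)\le e_n(X)$ for all $n\in[m,k]$. Since $[k,k']\subseteq[m,k]\cup[m,k']$, Claim~\ref{c1} gives $d_Y\le3\,d_X$ on $B_X(m)$. So $\mb{X}(k)\mapsto\mb{Y}(k)$, for $k\in B_X(m)$, is well defined and continuous.

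Let $U(X;Y)\in s_m$. By (Q1) and (T3), every type in $Q$ contains $U(X;Y)$, $K_XY$ and $D_XY$. So every edge has $e_n(Y)\le e_n(X)$: this is trivial if $e_n(X)=3^n$, and follows from Claim~\ref{c2} otherwise. Hence $d_Y\le3\,d_X$ everywhere.
\end{proof}

\begin{claim}\label{c5}
If $x\in V\setminus C$ and $y\in V$, then $y$ is pseudo-locally Lipschitz in $x$.
\end{claim}

\begin{proof}
Fix $m$, and let $O=\{k:d_{\{x,y\}}(m,k)<\frac12\}$. Take $k,k'\in O$ and $n\in[k,k']\subseteq[m,k]\cup[m,k']$. By Claim~\ref{c1}, $e_n(\{x,y\})<1$, so $x,y\in Z_n$. If $n$ has kind $D$, then $e_n(y)=0$. Otherwise $e_n(x)=3^{-n}\ge e_n(y)$. So $d_y\le3\,d_x$ on $O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rep}]
By Claims \ref{c4} and \ref{c5}, the model satisfies $s_0$ at state $0$ and is pseudo-locally Lipschitz up to constants. To make it Euclidean, replace each state $n$ by the assignment $x\mapsto\mb{x}(n)$. This preserves distances and truth, since both refer to states only through the values of variables.
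\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By soundness, a formula $\varphi_0$ that is satisfiable in one of the classes is consistent. By Lemma~\ref{types}, it then belongs to a type in a type model. By Lemma~\ref{rep}, it is then satisfied in a model belonging to all the classes. These conditions are therefore equivalent, which gives completeness. The existence of a suitable type model is decided by inspecting the finitely many sets of subsets of $\Phi$.
\end{proof}

\subsection{Completeness wrt the unamended Lipschitz class}\label{discrete}

\begin{proof}[Proof of Theorem~\ref{literal}]
Soundness was shown in Example~\ref{counter}. Call a type model $Q$ \emph{discrete} if, for all $s\in Q$ and all $X$, we have $\cl^K_s(X)=\cl^D_s(X)$, and each $K_X\psi\in\Phi\setminus s$ has a move $(D,X,t)$ from $s$ with $t\in Q$ and $\psi\notin t$.

Let $\varphi_0$ be consistent in the extended system, and carry out the proof of Lemma~\ref{types} in that system. If some $x$ belongs to $C$, then all $\Gamma\in W$ contain $D_\emptyset x$. By (Disc) and (IV), they do not distinguish $K_X\psi$ from $D_X\psi$, or $K_XY$ from $D_XY$. So $\varphi_0$ belongs to a type in a type model that either has $C=\emptyset$ or is discrete.

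Conversely, take such a type model. If $C=\emptyset$, the model of Lemma~\ref{rep} is pseudo-locally Lipschitz by Claim~\ref{c5}. If $Q$ is discrete, repeat the construction, skipping all $K$-moves. They were needed only in Claim~\ref{c4}, to refute formulas $K_X\psi$ and $K_XY$, and $D$-moves now do this at $X$-distance $0$. By Claim~\ref{c3}.2, $d_y$ vanishes on each $B_y(m)$, so the model is again pseudo-locally Lipschitz. Completeness and decidability follow as before.
\end{proof}

\end{document}
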